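\documentclass[draftcls,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bf}{B_{\mathrm{f}}}
\newcommand{\Bw}{B_{\mathrm{w}}}
\newcommand{\Bbw}{B_{\mathrm{bw}}}
\newcommand{\Bp}{B_{\mathrm{p}}}

\begin{document}

\title{On Short Proofs of Asymptotic Incoherence for Fourier Sampling with Wavelets and Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones, Adcock and Hansen proved that the row and column coherences of Fourier sampling have order $N^{-1}$ for Daubechies wavelets and $N^{-2/3}$ for Legendre polynomials. This paper gives short elementary proofs of both results. For wavelets, the lower bounds come from a tent function and from Bessel's inequality, and one argument covers the Haar, standard and boundary bases. For polynomials, each matrix entry is written as a weighted average of a single oscillatory integral, from which all four bounds follow. No inequality or asymptotic expansion for Bessel functions is assumed. The proofs are uniform in the sampling density for every row and column, and they extend the polynomial result from $\epsilon\le0.45$ to $\epsilon\le1/2$. The accompanying optimality results are also proved.
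\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, local coherence, Fourier sampling, Legendre polynomials, wavelets.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} compressed sensing, which goes back to Cand\`es, Romberg \& Tao \cite{CRT} and Donoho \cite{Donoho}, the number of samples needed for recovery depends on how strongly the sampling vectors correlate with the reconstruction basis. Given a sampling basis $(\rho(m))_{m\in\bbN}$ and a reconstruction basis $(\tau(n))_{n\in\bbN}$, both orthonormal in $L^2(\bbR)$, the \emph{change of basis matrix} and its \emph{coherence} are
\[
U_{m,n}=\langle\tau(n),\rho(m)\rangle,\qquad \mu(U)=\sup_{m,n}|U_{m,n}|^2 .
\]
For Fourier samples, as in Magnetic Resonance Imaging, $\mu(U)$ is usually large. Subsampling is still possible because the entries become small away from the top left corner of $U$ \cite{AHPR,KW}.

To measure this, let $\pi_N$ and $R_N$ be the projections of $\ell^2(\bbN)$ onto the coordinate $N$ and onto the coordinates $N,N+1,\dots$ respectively. The \emph{line coherences} $\mu(\pi_NU)$ and $\mu(U\pi_N)$ are the coherences of the $N$th row and column. The \emph{block coherences} are $\mu(R_NU)$ and $\mu(UR_N)$. Their decay is known as \emph{asymptotic incoherence}. Jones, Adcock and Hansen \cite{JAH} found its exact rate for wavelets and for Legendre polynomials, and our aim is to simplify their proof.

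\subsection{Order Notations and Conventions}

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on the reconstruction basis. It never depends on the sampling parameter $\epsilon$ or on any index. We take $\bbN=\{1,2,\dots\}$ and $\hat f(\omega)=\int f(x)e^{-2\pi\ri\omega x}\,dx$.

\subsection{Related Results}

Krahmer and Ward \cite{KW} bounded the row coherences of the discrete Fourier--Haar matrix from above. Upper bounds of order $N^{-1}$ in the continuous wavelet setting appear in the work of Adcock, Hansen, Poon and Roman \cite{AHPR}. The two-sided estimates are due to \cite{JAH}, and we know of no other proof of them. They were extended to several dimensions in \cite{JAH2}.

It is useful to compare the methods. The wavelet proof in \cite{JAH} quotes Daubechies' estimate that, apart from the Haar case, $\hat\phi$ decays with an exponent greater than one. Its lower bounds use a limiting argument, a compactness argument in $\epsilon$ and a lemma on the zeros of $\hat\psi$. Here a trivial bound on the filter suffices, and each lower bound is one application of orthogonality.

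The polynomial proof in \cite{JAH} locates the maxima of Bessel functions through their differential equation. It then quotes three asymptotic expansions for these maxima \cite[(9.5.16), (9.5.20), (10.1.61)]{AS} and Landau's inequality \cite{Landau}. Finally it moves from a maximum to the sampling grid by a second derivative estimate, which requires $\epsilon\le0.45$. We need none of these steps, because the entry of degree $\nu$ already has the right size at \emph{every} angular frequency $\nu+O(1)$.

Our tools are classical. Lemma~\ref{L:tent} rests on the positivity of Fej\'er's kernel. In Lemma~\ref{L:decay}, the telescoping product is Daubechies' \cite[Sec.~7.1]{Daub}, and the idea of treating a cut-off by convolution is from \cite{JAH}. Lemma~\ref{L:sphere} is a case of Sonine's first finite integral, proved in the traditional way on a sphere \cite[Secs.~12.11, 12.12]{Watson}. Lemma~\ref{L:osc} consists of van der Corput's argument \cite[Ch.~VIII]{Stein} and a form of Cauchy's formula for $J_\nu(\nu)$ \cite[Sec.~8.2]{Watson}. All of these are proved below. Beyond basic analysis, we assume only the constructions of the bases and the two standard identities \eqref{E:laplace} and \eqref{E:filter}.

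\section{Main Results}

\subsection{Coherence Bounds}

For $0<\epsilon\le1/2$ put $T=[-(2\epsilon)^{-1},(2\epsilon)^{-1}]\supseteq[-1,1]$. The Fourier basis $\Bf(\epsilon)$ of $L^2(T)$ consists of
\[
\chi_k(x)=\sqrt\epsilon\,e^{2\pi\ri\epsilon kx}\,\one_T(x),\qquad k\in\bbZ .
\]
The sampling basis $\rho$ is a \emph{frequency ordering} of $\Bf(\epsilon)$, that is, one in which $|k|$ is nondecreasing.

Let $\Bw$ and $\Bbw$ be the standard and boundary Daubechies bases for $[-1,1]$, with $p\ge1$ vanishing moments and coarsest scale $J$ (see Section~\ref{S:bases}). A \emph{leveled ordering} lists the scaling functions first and then the wavelets by increasing scale. As in \cite{JAH}, set
\[
I_{J,p}=\bigl(0,\,(2+2^{1-J}(p-1))^{-1}\bigr].
\]

\begin{theorem}[Fourier-Wavelet Case]\label{T:wav}
Let $\tau$ be a leveled ordering of $\Bw$ with $\epsilon\in I_{J,p}$, or of $\Bbw$ with $\epsilon\in(0,1/2]$. Then, for all $N\in\bbN$,
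\[
\mu(U\pi_N)\asymp\frac{\epsilon}{N},\qquad \mu(\pi_NU)\asymp\frac{\epsilon}{1+\epsilon N}.
\]
\end{theorem}

\begin{theorem}[Fourier-Polynomial Case]\label{T:poly}
Let $\tau$ list the normalised Legendre polynomials on $[-1,1]$ by degree, and let $\epsilon\in(0,1/2]$. Then, for all $N\in\bbN$,
\[
\mu(U\pi_N)\asymp\frac{\epsilon}{N^{2/3}},\qquad \mu(\pi_NU)\asymp\frac{\epsilon}{(1+\epsilon N)^{2/3}}.
\]
\end{theorem}

For fixed $\epsilon$ these are the rates $\Theta(N^{-1})$ and $\Theta(N^{-2/3})$ of \cite{JAH}. The $\epsilon$-uniform statements of that paper are included as well. Its column bounds are the ones displayed. Its row bounds have orders $N^{-1}$ and $\epsilon^{1/3}N^{-2/3}$, and they follow from ours for every $N$ from above and for $N\ge1/\epsilon$ from below.

\subsection{Optimality Results}

The other main results of \cite{JAH} concern reordering and general isometries.

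\begin{theorem}[Optimality]\label{T:opt}
Theorems~\ref{T:wav} and~\ref{T:poly} hold with $R_N$ in place of $\pi_N$. The resulting lower bounds for $\mu(R_NU)$ and $\mu(UR_N)$ remain true for arbitrary orderings of the two bases.
\end{theorem}

\begin{theorem}[General Isometries]\label{T:iso}
Every isometry $U$ of $\ell^2(\bbN)$ satisfies $\sum_N\mu(\pi_NU)=\infty$, and hence $\sum_N\mu(R_NU)=\infty$. Conversely, let $f,g:\bbN\to(0,\infty)$ be nonincreasing with $\sum_Nf(N)=\infty$. Then some isometry satisfies $\mu(R_NU)\le f(N)$ and $\mu(UR_N)\le g(N)$ for all $N$.
\end{theorem}

\section{Outline for the Remainder of the Paper}

Section~\ref{S:coh} gives a lower bound for columns which applies to any reconstruction basis, and Section~\ref{S:bases} describes the bases. Theorems~\ref{T:wav} and~\ref{T:poly} are proved in Sections~\ref{S:wav} and~\ref{S:poly}, which can be read in either order. Theorems~\ref{T:opt} and~\ref{T:iso} are proved in Sections~\ref{S:opt} and~\ref{S:lim}.

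\section{Coherences and Orderings}\label{S:coh}

Row coherences are unchanged when the columns are permuted, and vice versa. Each estimate above therefore depends on only one of the two orderings.

If $\rho(m)=\chi_k$, write $\omega_m=\epsilon k$. Since $|k|=\lfloor m/2\rfloor$, we have for all $m,n\in\bbN$
\begin{equation}\label{E:entry}
U_{m,n}=\sqrt\epsilon\int_T\tau(n)(x)\,e^{-2\pi\ri\omega_mx}\,dx,
\qquad n+|\omega_m|\asymp n+\epsilon m .
\end{equation}
By a \emph{tent} we mean a function $\eta(x)=\max\{0,1-|x-a|/h\}$ with $a\in\bbR$ and $h>0$.

\begin{lemma}\label{L:tent}
If $\eta$ is a tent supported in $T$, then $\mu(U\pi_N)\ge\epsilon\,|\langle\tau(N),\eta\rangle|^2$.
\end{lemma}

\begin{IEEEproof}
We have $\hat\eta(\omega)=e^{-2\pi\ri a\omega}\,h\bigl(\frac{\sin\pi h\omega}{\pi h\omega}\bigr)^2$. Thus the series $\eta=\sum_k\langle\eta,\chi_k\rangle\chi_k$ converges uniformly, and all its terms are nonnegative at $x=a$. Evaluating there gives $\sqrt\epsilon\sum_k|\langle\eta,\chi_k\rangle|=1$. Hence
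\[
|\langle\tau(N),\eta\rangle|\le\sum_k|\langle\eta,\chi_k\rangle|\,|\langle\tau(N),\chi_k\rangle|\le\epsilon^{-1/2}\mu(U\pi_N)^{1/2}.
\]
\end{IEEEproof}

By piecewise linear interpolation, the tents supported in an interval $I$ span a dense subspace of $L^2(I)$. So if $\tau(N)$ does not vanish almost everywhere on $[-1,1]$, then
\begin{equation}\label{E:fixed}
\mu(U\pi_N)\ge c_N\,\epsilon,\qquad\text{with $c_N>0$ independent of $\epsilon$}.
\end{equation}
This disposes of any fixed finite set of columns.

\section{Bases \& Ordering}\label{S:bases}

\subsection{Legendre Basis}

The basis $\Bp$ is $\tau(n)=\sqrt{n-1/2}\,P_{n-1}\one_{[-1,1]}$, $n\in\bbN$. It is an orthonormal basis of $L^2[-1,1]$. The Legendre polynomial $P_\nu$ is given by Laplace's integral \cite[Sec.~4.8]{Szego}:
\begin{equation}\label{E:laplace}
P_\nu(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\bigl(t+\ri\sqrt{1-t^2}\cos\varphi\bigr)^\nu d\varphi,\qquad |t|\le1 .
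\end{equation}

\subsection{Standard and Boundary Wavelets}

Let $\phi$ and $\psi$ be a Daubechies scaling function and wavelet with support $[-p+1,p]$. By construction \cite[Ch.~6]{Daub}, both are finite linear combinations of the functions $\phi(2x-l)$, $l\in\bbZ$. Moreover $|\hat\phi(0)|=1$ and
\begin{equation}\label{E:filter}
|\hat\phi(2\omega)|^2=|\hat\phi(\omega)|^2\cos^{2p}(\pi\omega)\sum_{l=0}^{p-1}\binom{p-1+l}{l}\sin^{2l}(\pi\omega).
\end{equation}
For any function $g$ write $g_{j,l}(x)=2^{j/2}g(2^jx-l)$, and call $j$ the \emph{scale}.

The standard basis $\Bw$ consists of those $\phi_{J,l}$ and $\psi_{j,l}$, $j\ge J$, whose support meets $(-1,1)$.

The boundary basis $\Bbw$ of Cohen, Daubechies and Vial \cite{CDV} is defined for $2^J\ge p$ and is an orthonormal basis of $L^2[-1,1]$. It retains the $\phi_{J,l}$ and $\psi_{j,l}$ supported in $(-1,1)$. At each endpoint it adds $p$ scaling functions of scale $J$ and $p$ wavelets of each scale $j\ge J$. These are shifts and dilations of $4p$ fixed functions, each a finite combination of the $\phi(2x-l)$ cut off to a half-line.

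We use the following properties, common to both bases, with $\epsilon$ as in Theorem~\ref{T:wav}.
\begin{itemize}
\item[(W1)] Every element has the form $g_{j,l}$ with $g$ in a finite set $G$. Each $g\in G$ is a finite combination of the $\phi(2x-l)$, possibly cut off to a half-line.
\item[(W2)] The number of elements of scale $j\ge J$ is $\asymp2^j$. So in a leveled ordering the scale $j$ of $\tau(n)$ satisfies $2^j\asymp n$.
\item[(W3)] For $j>J$, the span of the elements of scale less than $j$ contains every $\phi_{j,l}$ supported in $(-1,1)$.
\item[(W4)] No element vanishes almost everywhere on $[-1,1]$. The elements of scale $j>J$ are supported in $T$.
\end{itemize}
Properties (W1) and (W2) are read off from the definitions. Property (W3) is the multiresolution decomposition; for $\Bw$, note that the omitted functions vanish on $(-1,1)$ and so do not occur in the expansion of $\phi_{j,l}$. For (W4), an element of $\Bw$ of scale $j$ extends beyond $[-1,1]$ by at most $2^{-j}(2p-2)$. When $j>J$ this is at most $2^{-J}(p-1)\le(2\epsilon)^{-1}-1$.

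\begin{remark}
Elements of $\Bw$ of scale $J$ can extend beyond $T$ for some $\epsilon\in I_{J,p}$. The smaller range used in \cite{JAH2} excludes this. Our proof covers all of $I_{J,p}$, since it does not require $U$ to be an isometry.
\end{remark}

\section{1D Fourier-Wavelet Case}\label{S:wav}

\textbf{Outline of Argument:} One bound on the entries gives both upper estimates. A column is bounded below by testing its wavelet against a tent of the same scale. A row of frequency $\omega$ is bounded below because its first $O(1+|\omega|)$ entries have squared sum at least $\epsilon/4$.

\begin{lemma}\label{L:decay}
Uniformly over $g\in G$ and all intervals $I\subseteq\bbR$, we have $|\widehat{g\one_I}(\omega)|\lesssim(1+|\omega|)^{-1/2}$.
\end{lemma}

\begin{IEEEproof}
By (W1) it suffices to treat $g=\phi$ and $I\subseteq[-p+1,p]$. The sum in \eqref{E:filter} is at most $\binom{2p-1}{p}\le4^{p-1}$, so $|\hat\phi(2\xi)|\le\frac12|2\cos\pi\xi|^p\,|\hat\phi(\xi)|$. Iterate this and use $2\cos t=\sin2t/\sin t$. For $j\ge0$ and $\frac14\le|\xi|\le\frac12$ we obtain
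\[
|\hat\phi(2^j\xi)|\le2^{-j}\Bigl|\frac{\sin 2^j\pi\xi}{\sin\pi\xi}\Bigr|^p\|\phi\|_1\lesssim2^{-j}.
\]
Since $\hat\phi$ is bounded, it follows that $|\hat\phi(\xi)|\lesssim(1+|\xi|)^{-1}$ on $\bbR$. The same bound holds for $\widehat{\one_I}$. Therefore
\[
|\widehat{\phi\one_I}(\omega)|=|\hat\phi*\widehat{\one_I}(\omega)|\lesssim\int_\bbR\frac{d\xi}{(1+|\xi|)(1+|\omega-\xi|)} .
\]
The larger factor in the denominator is at least $1+|\omega|/2$. So the integrand is at most
\[
(1+|\omega|/2)^{-1/2}\bigl[(1+|\xi|)^{-3/2}+(1+|\omega-\xi|)^{-3/2}\bigr],
\]
and integrating gives the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{T:wav}]
\textbf{Upper Bounds:} Let $\tau(n)=g_{j,l}$ and $I=2^jT-l$. By \eqref{E:entry}, Lemma~\ref{L:decay} and (W2),
\[
|U_{m,n}|^2=\epsilon2^{-j}\,|\widehat{g\one_I}(2^{-j}\omega_m)|^2\lesssim\frac{\epsilon}{2^j+|\omega_m|}\asymp\frac{\epsilon}{n+\epsilon m}.
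\]
Take the supremum over $m$ or over $n$.

\textbf{Lower Bound for Columns:} For each $g\in G$ fix a tent $\eta_g$, supported in the convex hull of the support of $g$, with $\langle g,\eta_g\rangle\ne0$. Let $\tau(N)=g_{j,l}$ with $j>J$. By (W4) the tent $\eta_g(2^jx-l)$ is supported in $T$. Lemma~\ref{L:tent} gives
\[
\mu(U\pi_N)\ge\epsilon2^{-j}|\langle g,\eta_g\rangle|^2\gtrsim\epsilon/N .
\]
The finitely many elements of scale $J$ are covered by \eqref{E:fixed}.

\textbf{Lower Bound for Rows:} Since $\hat\phi$ is continuous and $|\hat\phi(0)|=1$, we can choose $j>J$ with
\[
2^j\asymp1+|\omega_N|,\qquad 2^j\ge4p,\qquad|\hat\phi(2^{-j}\omega_N)|\ge\tfrac12 .
\]
The orthonormal functions $\phi_{j,l}$ with $|l|\le2^{j-1}$ are supported in $[-\frac34,\frac34]$. By (W2) and (W3) they lie in the span of $\tau(1),\dots,\tau(M)$ for some $M\lesssim2^j$. Bessel's inequality, applied to the projection of $\rho(N)$ onto this span, gives
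\[
M\mu(\pi_NU)\ge\sum_{n\le M}|U_{N,n}|^2\ge\sum_{|l|\le2^{j-1}}|\langle\phi_{j,l},\rho(N)\rangle|^2
=(2^j+1)\,\epsilon2^{-j}|\hat\phi(2^{-j}\omega_N)|^2\ge\frac\epsilon4 .
\]
As $M\lesssim1+\epsilon N$, this is the required bound.
\end{IEEEproof}

\section{1D Fourier-Polynomial Case}\label{S:poly}

For integers $\nu\ge0$ and reals $x,y\ge0$ define
\[
a_\nu(x)=\sqrt{\nu+\tfrac12}\,\Bigl|\int_{-1}^1P_\nu(t)e^{-\ri xt}dt\Bigr|,
\qquad
b_\nu(y)=\frac1{2\pi}\int_{-\pi}^\pi e^{\ri(\nu\theta-y\sin\theta)}d\theta .
\]
Since $P_\nu$ is real, \eqref{E:entry} gives
\begin{equation}\label{E:polyentry}
|U_{m,n}|^2=\epsilon\,a_{n-1}(2\pi|\omega_m|)^2 .
\end{equation}
The function $b_\nu$ is the Bessel function $J_\nu$, but we use only the integral that defines it.

\textbf{Outline of Argument:} We express $a_\nu$ as a weighted average of $b_\nu$. The phase of $b_\nu$ has a monotone derivative on $[0,\pi]$, and for $y=\nu+O(1)$ it behaves like $\nu\theta^3/6$ near $\theta=0$. These two facts give an upper bound and a nonzero limit, both with exponent $1/3$. Each passes through the average.

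\begin{lemma}\label{L:sphere}
With $r=\sqrt{1-z^2}$, we have
\[
a_\nu(x)=\sqrt{\nu+\tfrac12}\,\Bigl|\int_{-1}^1r^\nu\,b_\nu(xr)\,dz\Bigr| .
\]
\end{lemma}

\begin{IEEEproof}
Integrate $\frac1{2\pi}(X+\ri Y)^\nu e^{-\ri xX}$ over the sphere $X^2+Y^2+Z^2=1$ in two ways. In the coordinates
\[
(X,Y,Z)=(t,\sqrt{1-t^2}\cos\varphi,\sqrt{1-t^2}\sin\varphi)
\]
the area element is $dt\,d\varphi$, and by \eqref{E:laplace} the result is $\int_{-1}^1P_\nu(t)e^{-\ri xt}dt$. In the coordinates $(X,Y,Z)=(r\sin\theta,-r\cos\theta,z)$ the area element is $dz\,d\theta$ and $X+\ri Y=-\ri re^{\ri\theta}$. The result is then $(-\ri)^\nu\int_{-1}^1r^\nu b_\nu(xr)\,dz$.
\end{IEEEproof}

\begin{lemma}\label{L:osc}
\textup{(a)} For all $\nu$ and $y\ge0$, $|b_\nu(y)|\lesssim(1+\nu+y)^{-1/3}$.

\textup{(b)} There is a constant $\gamma>0$ such that $\nu^{1/3}b_\nu(y_\nu)\to\gamma$ as $\nu\to\infty$ whenever $y_\nu-\nu$ is bounded.
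\end{lemma}

\begin{IEEEproof}
If a smooth real function $F$ has a monotone derivative with $|F'|\ge\delta>0$ on an interval $I$, then
\begin{equation}\label{E:first}
\Bigl|\int_I\cos F\Bigr|\le\frac2\delta .
\end{equation}
This is the second mean value theorem applied to $\cos F=(\sin F)'/F'$. Put $\Phi(\theta)=\nu\theta-y\sin\theta$. Then $\pi b_\nu(y)=\int_0^\pi\cos\Phi$, and $\Phi'(\theta)=\nu-y\cos\theta$ is nondecreasing on $[0,\pi]$.

(a) Since $|b_\nu|\le1$, we may assume $\nu+y\ge1$. If $y\le\nu/2$, apply \eqref{E:first} with $\delta=\nu/2$. Otherwise $y\asymp1+\nu+y$. The part of $[0,\pi]$ where $|\Phi'|\le y^{1/3}$ is either empty or an interval $[s,t]$ with
\[
2y^{1/3}\ge y(\cos s-\cos t)\ge2y\sin^2\frac{t-s}2\ge\frac{2y(t-s)^2}{\pi^2}.
\]
Its length is therefore at most $\pi y^{-1/3}$. At most two intervals remain, and by \eqref{E:first} each contributes at most $2y^{-1/3}$.

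(b) Take $y=y_\nu$ and put $F_\nu(s)=\Phi(\nu^{-1/3}s)$, so that
\[
\pi\nu^{1/3}b_\nu(y_\nu)=\int_0^{\pi\nu^{1/3}}\cos F_\nu(s)\,ds .
\]
We have $F_\nu(0)=0$ and, uniformly on bounded sets,
\[
F_\nu'(s)=\nu^{-1/3}(\nu-y_\nu)+\nu^{-1/3}y_\nu\bigl(1-\cos(\nu^{-1/3}s)\bigr)\longrightarrow s^2/2 .
\]
Fix $S>0$. The integral over $[0,S]$ tends to $\int_0^S\cos(s^3/6)\,ds$. For large $\nu$, \eqref{E:first} bounds the rest by $2/F'_\nu(S)$, which tends to $4/S^2$. Letting $S\to\infty$ proves the claim with
\[
\pi\gamma=\int_0^\infty\cos(s^3/6)\,ds=\cos\frac\pi6\int_0^\infty e^{-s^3/6}ds>0 .
\]
The last equality follows by rotating the path in $\int_0^\infty e^{\ri s^3/6}ds$ through the angle $\pi/6$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{T:poly}]
\textbf{Upper Bounds:} Since $1+\nu+xr\ge r(1+\nu+x)$, Lemmas~\ref{L:sphere} and~\ref{L:osc}(a) give
\[
a_\nu(x)\lesssim(1+\nu+x)^{-1/3}\sqrt{\nu+1}\int_{-1}^1r^{\nu-1/3}dz\lesssim(1+\nu+x)^{-1/3}.
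\]
Indeed, the integral is finite for $\nu=0$, and $r^{\nu-1/3}\le e^{-\nu z^2/3}$ for $\nu\ge1$. By \eqref{E:entry} and \eqref{E:polyentry},
\[
|U_{m,n}|^2\lesssim\epsilon\,(n+\epsilon m)^{-2/3}.
\]
Take the supremum over $m$ or over $n$.

\textbf{Lower Bounds:} For $\nu\ge2$, let $x_\nu$ minimise $a_\nu$ on $[\nu-2,\nu+2]$. Substituting $z=u/\sqrt\nu$ in Lemma~\ref{L:sphere}, we find
\[
\nu^{1/3}a_\nu(x_\nu)=\sqrt{1+\frac1{2\nu}}\;\Bigl|\int_{-\sqrt\nu}^{\sqrt\nu}\Bigl(1-\frac{u^2}\nu\Bigr)^{\nu/2}\nu^{1/3}\,b_\nu\Bigl(x_\nu\sqrt{1-u^2/\nu}\Bigr)du\Bigr| .
\]
For fixed $u$ the argument of $b_\nu$ is $\nu+O(1)$. By Lemma~\ref{L:osc}, the integrand tends to $\gamma e^{-u^2/2}$ and its modulus is $\lesssim e^{-u^2/2}$. Dominated convergence gives $\nu^{1/3}a_\nu(x_\nu)\to\sqrt{2\pi}\,\gamma$. Hence there is an absolute integer $D\ge2$ such that
\begin{equation}\label{E:diag}
a_\nu(x)\ge\gamma\,\nu^{-1/3}\qquad\text{whenever }\nu\ge D\text{ and }|x-\nu|\le2 .
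\end{equation}

Consider column $N$ and put $\nu=N-1$. The points $2\pi|\omega_m|$ run through all nonnegative multiples of $2\pi\epsilon\le\pi$, so one of them lies within distance $2$ of $\nu$. If $\nu\ge D$, then \eqref{E:polyentry} and \eqref{E:diag} give $\mu(U\pi_N)\gtrsim\epsilon N^{-2/3}$. The first $D$ columns are covered by \eqref{E:fixed}.

Now consider row $N$ and put $x=2\pi|\omega_N|$. If $x\ge D$, then \eqref{E:diag} with $\nu=\lfloor x\rfloor$ gives
\[
\mu(\pi_NU)\gtrsim\epsilon x^{-2/3}\gtrsim\epsilon(1+\epsilon N)^{-2/3}.
\]
Finally, the continuous functions $a_\nu$ have no common zero, because $\Bp$ is complete. So $\sup_\nu a_\nu$ is bounded away from zero on the compact interval $[0,D]$. This gives $\mu(\pi_NU)\gtrsim\epsilon$ when $x<D$.
\end{IEEEproof}

\section{Optimality}\label{S:opt}

This step is the counting argument of \cite{JAH}, included for completeness.

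\begin{IEEEproof}[Proof of Theorem~\ref{T:opt}]
We have $\mu(R_NU)=\sup_{m\ge N}\mu(\pi_mU)$, and the rates in Theorems~\ref{T:wav} and~\ref{T:poly} decrease with $N$. This proves the first claim for rows. Now let $U'$ arise from any other orderings. At least one of the first $N$ rows of $U$ has index $N$ or greater in $U'$. Hence
\[
\mu(R_NU')\ge\min_{m\le N}\mu(\pi_mU),
\]
which proves the second claim for rows. The same argument applies to columns.
\end{IEEEproof}

\section{Theoretical Limits}\label{S:lim}

In the first half of the next proof, dominated convergence replaces the covering argument of \cite{JAH}. The second half keeps that paper's idea of using columns with disjoint supports.

\begin{IEEEproof}[Proof of Theorem~\ref{T:iso}]
Each row of a bounded operator lies in $\ell^2(\bbN)$, so $U_{m,n}\to0$ as $n\to\infty$ for fixed $m$. Also $|U_{m,n}|^2\le\mu(\pi_mU)$. If $\sum_m\mu(\pi_mU)$ were finite, dominated convergence would give $1=\sum_m|U_{m,n}|^2\to0$, a contradiction.

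For the converse, split $\bbN$ into consecutive finite blocks $A_1,A_2,\dots$ such that
\[
S_n:=\sum_{m\in A_n}f(m)\ge\max\{1,f(1)/g(n)\}.
\]
This is possible because $\sum_mf(m)$ diverges. Put $U_{m,n}=\sqrt{f(m)/S_n}$ for $m\in A_n$, and $U_{m,n}=0$ otherwise. The columns are orthonormal and $|U_{m,n}|^2\le\min\{f(m),g(n)\}$. Both block bounds follow, since $f$ and $g$ are nonincreasing.
\end{IEEEproof}

\section{Outlook and Future Work}

The particular form of the Daubechies filter enters only through the bound $|\hat\phi(\xi)|\lesssim(1+|\xi|)^{-1}$. Section~\ref{S:wav} therefore applies to other compactly supported orthonormal wavelet bases which satisfy this bound and (W1)--(W4). On the polynomial side, Gegenbauer polynomials also have a Laplace integral, and it would be natural to try the averaging argument for them.

\end{document}
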